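\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title[Optimal Quantum Center Finding]{Optimal Quantum Algorithms for Finding the Center of a Radial Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2009, Liu proposed to locate the center of a radial function on $\R^n$, and the center of a ball, by means of a quantum curvelet transform. He conjectured that a bounded number of queries, respectively a single quantum sample, suffices in every dimension. This was shown only in an idealized continuous model.

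In this paper, we construct efficient quantum circuits with the conjectured performance and determine the complexity of both problems. We first prove that the center of a function whose level sets are shells of thickness $\delta$ can be found to accuracy $O(n\delta)$ with two non-adaptive queries, however large the search region is. One query does not suffice, and the query complexity at accuracy $\mu$ is $\Theta(\log(2+n\delta/\mu))$. We then show that the best probability of locating a ball to relative accuracy $\nu$ from one quantum sample, when its radius is known up to a factor of two, is $\Theta(\nu^2)$. All constants are independent of the dimension.
\end{abstract}

\keywords{Compactly supported windows, curvelets, quantum query complexity, quantum samples, radial functions, uncertainty principles}

\subjclass[2020]{Primary: 68Q12; Secondary: 42B10, 42C40, 81P68}

\maketitle

\section{Introduction}

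Since the work of Shor \cite{Sho97}, the Fourier transform has been the main tool for extracting hidden structure from a quantum state. It is best suited to linear structure, such as periods and subgroups. In harmonic analysis, objects concentrated on curved surfaces are treated instead by directional systems, for instance by the curvelets of Cand\`es and Donoho \cite{CD04}.

Liu \cite{Liu09} introduced such systems into quantum computation. He considered two geometric tasks: finding the center of a radial function on $\R^n$ given by an oracle, and finding the center of a ball from one superposition of its points. He conjectured that his algorithms solve them with constant probability from $O(1)$ queries and from one sample, independently of $n$. His analysis concerns a continuous transform, and to our knowledge neither guarantee has been proved for a finite circuit. The goal of this paper is to prove both guarantees, and to find the best possible number of queries, accuracy, and success probability.

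\subsection{Center Finding Problems}

Precise definitions are given in Section \ref{sec:model}, and here we only describe the geometry. The level sets of our radial functions are concentric shells of thickness $\delta$ around an unknown point $c$ with $|c|\le R$. The value taken on a shell is an arbitrary label, which reveals nothing about its radius. A classical algorithm therefore learns only which of its query points lie on a common shell.

A query in superposition leaves a state spread over a whole shell. The frequencies $\xi$ of this state carry the phases $e^{-ic\cdot\xi}$. Since the radius is unknown, coherence survives essentially only between frequencies of equal length. Thus one query provides a plane wave in $\xi$ restricted to a sphere, whereas a Fourier transform needs the plane wave on an open set to return $c$. We obtain such a set as the sum of two spherical patches, one from each query.

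\subsection{Necessity of New Measurements}

Two difficulties lead us to replace the curvelet transform by other measurements.

\textit{Discretization.} The continuous analysis relies on rotational symmetry, which a grid does not have. The resulting errors must be controlled uniformly in the dimension, and this was left open in \cite{Liu09}. We work with a separable, compactly supported window, for which all estimates can be made directly on the grid.

\textit{Accuracy.} A curvelet measurement returns a line which is approximately normal to the shell. Owing to parabolic scaling, this line misses the center by about $\sqrt{R\delta}$, up to factors depending on $n$; see the estimates in \cite{Liu09} and the uncertainty principle in \cite{Liu23}. The accuracy obtained by intersecting two lines hence deteriorates as $R$ grows. A joint measurement of two shells removes this dependence.

\subsection{Previous Work on Center Finding}

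Over finite fields, hidden spheres were studied by Childs, Schulman, and Vazirani \cite{CSV07}, and Li and Li \cite{LL24} found the center of a sphere in $\mathbb{F}_p^n$ from $O(1)$ samples. For algebraic hidden structures, it is a known strategy to combine several Fourier samples and to invert the map which sends their parameters to the total frequency, see \cite{BCD05,DDW09}. Our two-query algorithm follows this strategy in a Euclidean setting. Removing the known phase of a Fourier transform, as we do for balls, is familiar from hidden shift problems \cite{DHI06}.

Over the reals, Jordan \cite{Jor05} showed how to read off a gradient from one phase query. His algorithm needs numerical function values. It was combined with binary search in \cite{AGGW20,CCLW20} to handle membership oracles of convex bodies. Very recently, Krivcenko, Nguyen, and de Wolf \cite{KNW26} proved in this way that a halfspace can be learned to error $\varepsilon$ with $O(\log(n/\varepsilon))$ membership queries. They obtained a matching lower bound from a continuous form of \v{S}palek's multiplicative adversary method \cite{Spa08}. Our algorithm for arbitrary accuracy uses the same two ingredients, and our logarithmic lower bound is also of multiplicative type. It has to cope with oracles which jump across many curved surfaces at once. In one dimension, the prototype of such bounds is the one for ordered search \cite{HNS02}.

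\subsection{Our Contribution}

We obtain three results. First, Theorem \ref{thm:two} gives an efficient algorithm which finds the center of a radial function to accuracy $O(n\delta)$ with two non-adaptive queries. Secondly, Theorems \ref{thm:log} and \ref{thm:one} show that both the accuracy and the number two are optimal. More generally, for $n\ge3$ and $R\ge n\delta$, the query complexity at any accuracy $\mu<R$ is $\Theta(\log(2+n\delta/\mu))$. Thirdly, Theorem \ref{thm:ball} gives an efficient measurement which locates a ball of approximately known radius to relative accuracy $\nu$ with probability $\Omega(\nu^2)$, and shows that no measurement does better.

Both speed-ups conjectured in \cite{Liu09} therefore exist. Our circuits differ from those proposed there, and we make no claim about the discrete curvelet circuits themselves.

\subsection{Outline}

Section \ref{sec:model} fixes the two problems and our conventions. The algorithms for radial functions are constructed in Section \ref{sec:algorithms}, and their optimality is shown in Section \ref{sec:lower}. Section \ref{sec:ball} treats a single sample of a ball. The longer proofs are collected in Section \ref{sec:proofs}.

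\section{Radial Oracles and Quantum Samples}
\label{sec:model}

We write $B(x,\rho)$ for a closed Euclidean ball, $\|\cdot\|$ for Hilbert space and operator norms, and $e(t)=e^{2\pi it}$. The Fourier transform is $\hat F(\xi)=(2\pi)^{-n/2}\int F(x)e^{-ix\cdot\xi}\,dx$, and $m(D)$ is the Fourier multiplier with symbol $m$. The letter $C$ and the $O$-notation stand for absolute constants, which may change from line to line and never depend on $n$.

\subsection{Radial Oracles}

We begin with the query problem.

\begin{definition}
Let $n\ge2$ and $R,\delta,\mu>0$. A {\em radial oracle} with center $c\in B(0,R)$ and thickness $\delta$ is the unitary map
\[
O_c\ket{x}\ket{y}=\ket{x}\ket{y\oplus f(x)},\qquad f(x)=\ell\bigl(\lfloor |x-c|/\delta\rfloor\bigr),
\]
where $\ell$ is an injective {\em labeling}. We let $Q(n,R,\delta,\mu)$ be the least number of queries with which a quantum algorithm outputs a point of $B(c,\mu)$ with probability at least $2/3$, for every $c$ and every $\ell$.
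\end{definition}

The algorithm knows $n,R,\delta,\mu$, and it addresses a finite set $X\subset\mathbb{Q}^n$ of its choice. Only the indices up to $(R+\max_X|x|)/\delta$ are then relevant, and their labels are distinct strings of some common length $d$. An algorithm is {\em efficient} if its number of gates is polynomial in $n$, $d$, $\log(2+R/\delta)$, and $\log(2+\delta/\mu)$. By scaling, we take $\delta=1$ everywhere except in the statements of theorems and in the remarks following them.

\subsection{Quantum Samples}

For the second problem, we normalize the radius to be of order one.

\begin{definition}
Let $\sigma>0$, $c\in B(0,R)$, and $\beta\in[\frac12,1]$. The {\em quantum sample} $\ket{c,\beta}\in\ell^2(\sigma\Z^n)$ is the uniform superposition of the points of $\sigma\Z^n\cap B(c,\beta)$. A measurement {\em locates the ball to accuracy $\nu$} if it outputs a point of $B(c,\nu)$.
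\end{definition}

Both $c$ and $\beta$ are unknown, and only one copy of the state is available. Here, efficient means polynomial in $n$ and $\log((2+R)/\sigma)$.

\subsection{Circuit Conventions}

We use the following standard operations: the Fourier transform on $\Z_N$ for $N$ a power of two, phases and rotations by efficiently computable angles, and the application in place of an injection which is efficiently computable together with its inverse. Each can be implemented with exponentially small error, and we suppress these errors.

\section{Algorithms for Radial Oracles}
\label{sec:algorithms}

Both algorithms of this section prepare a windowed plane wave whose frequency determines $c$. We first describe how this frequency is measured.

\subsection{Windowed Plane Waves}

Let $w(t)=\cos(\pi t/2)$ for $|t|\le1$ and $w(t)=0$ otherwise. This window is classical in phase estimation \cite{BDM99}. For a power of two $A$, set
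\[
W(u)=A^{-n/2}\prod_{j=1}^n w(u_j/A),\qquad u\in\Z^n.
\]
Then $W$ is a unit vector supported in $I_A=\{-A,\dots,A-1\}^n$. Each factor is a superposition of two orthogonal plane waves on $2A$ points, so $W$ can be prepared efficiently.

\begin{lemma}\label{lem:window}
Let $\varphi\in[-\frac14,\frac14]^n$ and let $A'\ge4A$ be a power of two. Measure $\sum_uW(u)e(\varphi\cdot u)\ket{u\bmod A'}$ in the Fourier basis of $\Z_{A'}^n$, and write the outcome as $A'\tilde\varphi$ with $\tilde\varphi\in(-\frac12,\frac12]^n$. Then $\E|\tilde\varphi-\varphi|^2\le2n/A^2$.
\end{lemma}

\begin{proof}
By separability, we may assume $n=1$. The amplitude of $\tilde\varphi$ is $(AA')^{-1/2}\sum_uw(u/A)e((\varphi-\tilde\varphi)u)$. Multiplying by $1-e(\varphi-\tilde\varphi)$ and using Parseval's identity gives
\[
4\,\E\sin^2\pi(\varphi-\tilde\varphi)=\frac1A\sum_u\Bigl|w\Bigl(\frac uA\Bigr)-w\Bigl(\frac{u-1}A\Bigr)\Bigr|^2\le\frac{\pi^2}{2A^2}.
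\]
It remains to note that $t^2\le\frac98\sin^2\pi t$ for $|t|\le\frac34$.
\end{proof}

The phases will be generated by querying along rays far from the origin. Given a power of two $M\ge4$, let $r=\lceil R+4MR^2\rceil$. For a unit vector $\theta$ and an integer $s\ge0$, let $x(\theta,s)$ be a rational point within $1/(8M)$ of $(r+s/M)\theta$. Since
\[
0\le|\rho\theta-c|-(\rho-c\cdot\theta)\le\frac{R^2}{2(\rho-R)}\qquad\text{for }\rho>R,
\]
we have
\begin{equation}\label{eq:far}
\Bigl|\,|x(\theta,s)-c|-\Bigl(r+\frac sM-c\cdot\theta\Bigr)\Bigr|\le\frac1{4M}.
\end{equation}

\subsection{An Algorithm with Two Queries}

The next result says that one query imprints the phase $e(k\,c\cdot\theta)$ on any superposition of directions $\theta$. The frequency $k$ cannot be chosen, but it becomes known afterwards. The proof is given in Subsection \ref{pf:kick}.

\begin{proposition}\label{prop:kick}
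Let $1/\eta\ge16$ be a power of two, and let $\theta(u)$ be efficiently computable unit vectors. There is an efficient procedure with one query which maps every state $\sum_u\alpha_u\ket u$ to a state within distance $\eta$ of
\begin{equation}\label{eq:kick}
\sum_k\sqrt{p_k}\,\ket k\ket{\zeta_k}\otimes\sum_u\alpha_u\,e\bigl(k\,c\cdot\theta(u)\bigr)\ket u .
\end{equation}
Here $k$ ranges over finitely many rational numbers, the $\zeta_k$ are unit vectors, and $(p_k)$ is a probability distribution which gives mass at least $1-4\eta$ to $\{\eta\le|k|\le1/\eta\}$.
\end{proposition}

We will apply this to two families of directions. For small $v=(v',v_n)\in\R^{n-1}\times\R$, define
\[
\theta_1(v)=\bigl(v',\sqrt{1-|v'|^2}\bigr),\qquad
\theta_2(v)=\bigl(\sqrt{1-v_n^2},0,\dots,0,v_n\bigr).
\]
The first is a patch around the last coordinate vector, and the second is a circular arc transversal to it. Consequently, $k_1\theta_1(v)+k_2\theta_2(v)$ sweeps out an open set. The following proposition, proved in Subsection \ref{pf:straight}, straightens this parametrization on the grid while almost preserving the window.

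\begin{proposition}\label{prop:straight}
Let $\Lambda\ge1$, $0<\varepsilon\le1/(6\Lambda)$, $A\ge n/\varepsilon$, and $0<Ah\le\varepsilon/\sqrt n$. Let $k_1,k_2$ be non-zero with $\Lambda^{-1}\le|k_2/k_1|\le\Lambda$. Then there exist a vector $\xi_0$, a diagonal matrix $\Gamma$ with diagonal entries of modulus between $\frac12\min_i|k_i|$ and $\max_i|k_i|$, and an injection $Z:I_A\to\Z^n\cap[-CnA,CnA]^n$ such that
\begin{equation}\label{eq:straight1}
|k_1\theta_1(hu)+k_2\theta_2(hu)-\xi_0-h\Gamma Z(u)|\le2h\max_i|k_i|,\qquad u\in I_A,
\end{equation}
and
\begin{equation}\label{eq:straight2}
\sum_{u\in I_A}W(u)W(Z(u))\ge1-C\Lambda\varepsilon .
\end{equation}
For rational parameters, $\Gamma$, $Z$, and $Z^{-1}$ are efficiently computable.
\end{proposition}

We can now prove our first main result.

\begin{theorem}\label{thm:two}
For each $\eta>0$ there exists $C_\eta$ with the following property. For all $n\ge2$ and $R,\delta>0$, an efficient algorithm with two non-adaptive queries outputs a point of $B(c,C_\eta n\delta)$ with probability at least $1-\eta$.
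\end{theorem}

\begin{proof}
It suffices to achieve failure probability $O(\eta)$ when $1/\eta\ge16$ is a power of two. Put $\Lambda=\eta^{-2}$ and $\varepsilon=\eta^4/6$, and choose a power of two $a$ with $\varepsilon/(2\sqrt n)<a\le\varepsilon/\sqrt n$. Let $A\ge n/\varepsilon$ be the least power of two for which $h=a/A\le\eta^2/(4R)$.

Prepare $\sum_uW(u)\ket u$. This is a product state, and we apply Proposition \ref{prop:kick} in parallel to its first $n-1$ registers with directions $\theta_1(hu)$ and to its last register with directions $\theta_2(hu)$. Measure the two frequencies $k_1,k_2$. At the cost of a failure probability $O(\eta)$, we may assume that $\eta\le|k_i|\le1/\eta$ and that the state is
\[
\sum_uW(u)\,e\bigl(c\cdot(k_1\theta_1(hu)+k_2\theta_2(hu))\bigr)\ket u .
\]

Now apply $Z$ in place, and set $\varphi=h\Gamma c\in[-\frac14,\frac14]^n$. By \eqref{eq:straight1}, the result is, up to a global phase, within $4\pi hR/\eta\le\pi\eta$ of
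\[
\sum_uW(u)\,e(\varphi\cdot Z(u))\ket{Z(u)} .
\]
This is a unit vector because $Z$ is injective. By \eqref{eq:straight2}, its inner product with $\sum_zW(z)e(\varphi\cdot z)\ket z$ is at least $1-C\eta^2$, so these two states have distance $O(\eta)$.

Finally, perform the measurement of Lemma \ref{lem:window} with $A'=O(nA)$ so large that no two points in play are congruent, and output $\tilde c=(h\Gamma)^{-1}\tilde\varphi$. For the windowed plane wave,
\[
\E|\tilde c-c|^2\le\frac{8n}{\eta^2a^2}\le\frac{32n^2}{\eta^2\varepsilon^2}.
\]
Markov's inequality completes the proof.
\end{proof}

\subsection{An Algorithm for Arbitrary Accuracy}

Additional queries allow us to prescribe the frequency $k$, provided that it is an integer. Although labels can only be tested for equality, this suffices to find a boundary between two shells on each ray.

\begin{theorem}\label{thm:many}
For all $n\ge2$ and $R,\delta,\mu>0$, an efficient algorithm with $O(\log(2+n\delta/\mu))$ queries outputs a point of $B(c,\mu)$ with probability at least $2/3$.
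\end{theorem}

\begin{proof}
Let $q=\lceil3n/\mu\rceil$, and let $M$ be the least power of two with $M\ge1000q$. Fix a direction $\theta$. By \eqref{eq:far}, the radii $\rho_s=|x(\theta,s)-c|$ increase strictly, and $\rho_{2M}>\rho_0+1$. Since $\ell$ is injective, the condition $f(x(\theta,s))\ne f(x(\theta,0))$ is monotone in $s$. Binary search finds the least $s^*$ satisfying it with $O(\log M)$ queries.

The interval $(\rho_{s^*-1},\rho_{s^*}]$ contains an integer, so $s^*/M-c\cdot\theta$ is within $2/M$ of an integer. Computing $s^*$ reversibly, multiplying by $e(qs^*/M)$, and uncomputing thus implements the phase $e(q\,c\cdot\theta)$ with error at most $4\pi q/M$.

Choose powers of two $A$ and $h\le1/(8qR)$ with $1/(2\sqrt n)<Ah\le1/\sqrt n$ and $A$ minimal. For $v=hu$, $u\in I_A$, let $v^\perp$ be the normalization of $(-v_2,v_1,0,\dots,0)$, or the first coordinate vector if $v_1=v_2=0$. The unit vectors $v\pm\sqrt{1-|v|^2}\,v^\perp$ have sum $2v$. Applying both phases to $\sum_uW(u)\ket u$ gives the state of Lemma \ref{lem:window} with $\varphi=2qhc$, up to an error $8\pi q/M<0.03$. For the exact state, $\tilde c=\tilde\varphi/(2qh)$ satisfies $\E|\tilde c-c|^2\le2n^2/q^2\le\frac29\mu^2$. Hence the failure probability is at most $\frac29+0.06<\frac13$.
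\end{proof}

\section{Optimality of the Algorithms}
\label{sec:lower}

In this section, $n\ge3$ and $R\ge n$. We regard the state of an algorithm as a function of the center $c$ and study its Fourier transform in $c$.

Fix a real $\vartheta\in C_c^\infty(-1,1)$ with $\|\vartheta\|=1$, and put $\chi(c)=\prod_j(\sqrt n/R)^{1/2}\vartheta(\sqrt n\,c_j/R)$. Then $\chi^2$ is a probability density on $B(0,R)$, and
\begin{equation}\label{eq:prior}
\|\nabla\chi\|\le Cn/R,\qquad\|\Delta\chi\|\le Cn^2/R^2 .
\end{equation}
After deferring measurements, an algorithm has a final state $\psi(c)$ in a Hilbert space $\cH$, and its output $z$ is obtained from a projective measurement $(\Pi_z)$. For $\Psi\in L^2(\R^n;\cH)$, define the seminorm
\[
\cS(\Psi)=\Bigl(\sum_z\|\one_{B(z,\mu)}\Pi_z\Psi\|^2\Bigr)^{1/2}\le\|\Psi\| .
\]
If $c$ has density $\chi^2$, the success probability is exactly $\cS(\chi\psi)^2$.

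\subsection{Localization Properties}

We need four inequalities with good dependence on the dimension. The first is Hardy's inequality, and the last is a form of the trace estimate of Agmon and H\"ormander \cite{AH76}. We verify them in Subsection \ref{pf:local}.

\begin{lemma}\label{lem:local}
Let $n\ge3$, $F\in H^1(\R^n;\cH)$, and $x\in\R^n$.
\begin{itemize}
\item[(i)] $\bigl\||\cdot-x|^{-1}F\bigr\|\le\frac6n\|\nabla F\|$.
\item[(ii)] For each $\rho>0$, $\int_{|y-x|=\rho}\|F(y)\|^2\,dS(y)\le2\|F\|\|\nabla F\|$.
\item[(iii)] If $g\ge0$ has period one, then
\[
\int g(|y-x|)\|F(y)\|^2\,dy\le\bigl(\|F\|^2+2\|F\|\|\nabla F\|\bigr)\int_0^1g .
\]
\item[(iv)] For all $k\ge0$ and $\lambda>0$,
\[
\|\one_{B(x,\mu)}F\|^2\le2\pi\mu\bigl(\lambda\|F\|^2+\lambda^{-1}\|(|D|-k)F\|^2\bigr).
\]
\end{itemize}
\end{lemma}

\subsection{The Query Complexity}

Let $E_0=\one_{|D|\le1}$ and $E_j=\one_{2^{j-1}<|D|\le2^j}$ for $j\ge1$. We measure the progress of an algorithm by the Besov norm
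\[
\cN(\Psi)=\sum_{j\ge0}2^{j/4}\|E_j\Psi\| .
\]
Functions with jumps are known to be multipliers on spaces of smoothness below $1/2$, see \cite{Str67}. The point of the next result, proved in Subsection \ref{pf:mult}, is that the bound does not depend on $n$. We extend the labeling arbitrarily, so that $O_c$ is defined for all $c\in\R^n$.

\begin{proposition}\label{prop:mult}
For every labeling, the operator $(U\Psi)(c)=O_c\Psi(c)$ satisfies $\cN(U\Psi)\le C\cN(\Psi)$.
\end{proposition}

This determines the query complexity.

\begin{theorem}\label{thm:log}
For $n\ge3$, $R\ge n\delta$, and $0<\mu<R$,
\[
C^{-1}\log\Bigl(2+\frac{n\delta}\mu\Bigr)\le Q(n,R,\delta,\mu)\le C\log\Bigl(2+\frac{n\delta}\mu\Bigr).
\]
The lower bound holds even if the labeling is known.
\end{theorem}

\begin{proof}
The upper bound is Theorem \ref{thm:many}. Consider a successful algorithm with $T$ queries, and let $\Psi=\chi\psi$. By \eqref{eq:prior}, $\cN(\chi)\le1+C\|\nabla\chi\|\le C$. Unitaries which do not depend on $c$ preserve $\cN$, so Proposition \ref{prop:mult} gives $\cN(\Psi)\le C^{T+1}$.

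Set $K=n/(24\mu)$. Applying Lemma \ref{lem:local}(i) to $\one_{|D|\le K}F$, we obtain for every $F$ and $z$ that
\[
\|\one_{B(z,\mu)}F\|\le\|\one_{|D|>K}F\|+\tfrac14\|F\| .
\]
Take $F=\Pi_z\Psi$ and use Minkowski's inequality in $z$. This yields
\[
\sqrt{2/3}\le\cS(\Psi)\le\|\one_{|D|>K}\Psi\|+\tfrac14\le K^{-1/4}\cN(\Psi)+\tfrac14 .
\]
Therefore $C^{T+1}\ge\frac12K^{1/4}$, that is, $T\ge C^{-1}\log(n/\mu)-C$. Moreover $T\ge1$, since the balls of radius $\mu$ around two antipodal points of norm $R$ are disjoint. The two bounds together give the claim.
\end{proof}

\subsection{Insufficiency of One Query}

After one query with an unknown labeling, the frequencies in $c$ are concentrated near few spheres. By Lemma \ref{lem:local}(iv), this prevents localization. We prove the following quantitative form in Subsection \ref{pf:spherical}.

\begin{proposition}\label{prop:spherical}
Suppose that $\varrho=n\mu/R\le\frac12$. Let $\psi_x\in\cH$, $x\in X$, be pairwise orthogonal, let $|t|\le\pi$, and put $\Psi(c)=\chi(c)\sum_xe^{it\lfloor|x-c|\rfloor}\psi_x$. Then
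\[
\cS(\Psi)^2\le C\varrho\log^2(1/\varrho)\sum_x\|\psi_x\|^2 .
\]
\end{proposition}

\begin{theorem}\label{thm:one}
Let $n\ge3$, $R\ge n\delta$, and $\varrho=n\mu/R\le\frac12$. Every algorithm with one query has success probability at most $C\varrho\log^2(1/\varrho)$ for some radial oracle. In particular, there is an absolute constant $C_0$ such that
\[
Q(n,R,\delta,\mu)=2\qquad\text{whenever}\qquad C_0n\delta\le\mu\le\frac R{C_0n}.
\]
\end{theorem}

\begin{proof}
Decompose the state before the query as $\sum_{x,y}\psi_{x,y}$, according to the query point $x$ and the Hadamard basis vector $y\in\{0,1\}^d$ of the label register. The query multiplies $\psi_{x,y}$ by $(-1)^{y\cdot f(x)}$.

Choose the injective labeling uniformly at random. The mean of $(-1)^{y\cdot\ell(j)+y'\cdot\ell(j')}$ vanishes for $y\ne y'$, because the distribution of $\ell$ is invariant under adding a fixed string. For $y=y'=0$ it equals $1$. For $y=y'\ne0$ it equals $(1+\gamma)\one_{j=j'}-\gamma$ with $\gamma=(2^d-1)^{-1}$, and this matrix in $(j,j')$ is at most twice the identity.

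Put $\psi_{y,t}(c)=\sum_xe^{it\lfloor|x-c|\rfloor}\psi_{x,y}$. As $\one_{j=j'}$ is the mean of $e^{it(j-j')}$ over $|t|\le\pi$, the averaged density matrix after the query is bounded above by
\[
\ket{\psi_{0,0}(c)}\bra{\psi_{0,0}(c)}+\frac1\pi\sum_{y\ne0}\int_{-\pi}^{\pi}\ket{\psi_{y,t}(c)}\bra{\psi_{y,t}(c)}\,dt .
\]
Proposition \ref{prop:spherical} applies to each term and bounds the average success probability as claimed. The last statement follows by combining this with Theorem \ref{thm:two}.
\end{proof}

Let us add three remarks.
\begin{itemize}
\item[(a)] By Theorem \ref{thm:log}, no bounded number of queries achieves accuracy $o(n\delta)$. Thus two queries are as accurate as any constant number, up to a constant factor.
\item[(b)] For fixed $\eta$, the query points in Theorem \ref{thm:two} have norm $O(\delta+R^2/\delta)$. We therefore use that the oracle is available outside $B(0,R)$, although the points have only polynomially many bits.
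\item[(c)] A classical algorithm needs $T!\ge\frac23(R/\mu)^n$ to succeed with $T$ queries (compare \cite{Liu09}). Indeed, take $c$ uniform and $\ell$ random, and fix the coins and the sequence in which new labels appear. The $i$-th query then has at most $i$ possible answers, so there are at most $T!$ outputs.
\end{itemize}

\section{Locating a Ball from One Sample}
\label{sec:ball}

We first solve the problem in $L^2(\R^n)$, $n\ge3$, and then pass to the grid. Let $b_{c,\beta}$ be the $L^2$-normalized indicator function of $B(c,\beta)$, and let $S(\rho)$ be the area of a sphere of radius $\rho$. In terms of the Bessel function $J_{n/2}$,
\begin{equation}\label{eq:bessel}
\hat b_{c,\beta}(\xi)=e^{-ic\cdot\xi}\frac{a_\beta(|\xi|)}{\sqrt{S(|\xi|)}},\qquad
a_\beta(\rho)=\sqrt{\frac n\beta}\,\frac{y(\beta\rho)}\rho,\qquad y(t)=\sqrt t\,J_{n/2}(t).
\end{equation}

\subsection{Focusing Properties}

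Our measurement selects the frequencies of size about $n/\nu$ and removes the oscillation of the Bessel function, which moves a part of the state from the boundary of the ball to its center. Put
\[
\kappa=\tfrac12\sqrt{n^2-1},\qquad\omega(t)=\sqrt{t^2-\kappa^2}-\kappa\arccos(\kappa/t)\quad(t>\kappa).
\]
Let $0<\nu\le1$ and $K=C_1n/\nu$, where $C_1$ is a large absolute constant. Let $s(\rho)=\sin\pi(\rho/K-1)$ on $[K,2K]$ and $s(\rho)=0$ elsewhere. For a guess $\beta_0\in[\frac12,1]$ of the radius, define the filter
\[
m(\xi)=s(|\xi|)\,e^{-i\omega(\beta_0|\xi|)} .
\]

\begin{proposition}\label{prop:focus}
If $C_1$ is sufficiently large and $|\beta-\beta_0|\le\nu/C_1$, then $\|\one_{B(c,\nu/2)}m(D)b_{c,\beta}\|^2\ge\nu/C$.
\end{proposition}

A random guess is this accurate with probability of order $\nu$. The next result shows that neither factor $\nu$ can be avoided.

\begin{proposition}\label{prop:nogo}
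Let $R\ge n$, and let $(c,\beta)$ be uniform in $B(0,R)\times[\frac12,1]$. Every measurement of $b_{c,\beta}$ outputs a point of $B(c,\nu)$ with probability at most $C\nu^2$.
\end{proposition}

These propositions are proved in Subsections \ref{pf:focus} and \ref{pf:nogo}.

\subsection{The Optimal Success Probability}

We arrive at our last main result.

\begin{theorem}\label{thm:ball}
There is an absolute constant $C_2$ such that the following holds for $n\ge3$, $0<\nu\le1$, and $\sigma\le\nu^2/(C_2n^2)$.
\begin{itemize}
\item[(i)] An efficient measurement of $\ket{c,\beta}$ locates the ball to accuracy $\nu$ with probability at least $\nu^2/C$, for all $c$ and $\beta$. If $\beta$ is known, probability $\nu/C$ can be achieved.
\item[(ii)] If $R\ge n$, then every measurement has success probability at most $C\nu^2$ for some $c$ and $\beta$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $V:\ell^2(\sigma\Z^n)\to L^2(\R^n)$ be the isometry which spreads each grid point over the cube of side $\sigma$ centered at it. Then $V\ket{c,\beta}$ is the normalized indicator function of a set lying between the balls $B(c,\beta\pm\sqrt n\sigma/2)$. Comparing volumes,
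\begin{equation}\label{eq:grid}
\|V\ket{c,\beta}-b_{c,\beta}\|^2\le Cn^{3/2}\sigma\le C\nu^2/C_2 .
\end{equation}
The square root of a success probability is a $1$-Lipschitz function of the state. Hence (ii) follows from Proposition \ref{prop:nogo}.

For (i), identify the grid points in $[-L/2,L/2)^n$ with $\Z_N^n$, where $N$ is the least power of two such that $L=N\sigma>4(R+1)+C_2n/\nu$. Apply the Fourier transform, multiply by $m$ using one ancilla qubit (note that $|m|\le1$), apply the inverse transform, and measure the position. Let $\psi$ be the component of the final state in which the ancilla signals success.

We compare $V\psi$ with $m(D)b_{c,\beta}$. The symbol $m$ is $2$-Lipschitz and supported in $|\xi|\le2K<\pi/\sigma$. Let $m^\circ$ be its $(2\pi/\sigma)\Z^n$-periodic extension. Convolving with a Jackson kernel in each variable gives a trigonometric polynomial of coordinate degree at most $N/4$ which is uniformly within $C\sqrt n/L$ of $m^\circ$. As a multiplier, this polynomial acts on $\ket{c,\beta}$ in the same way on $\Z_N^n$ as on $\sigma\Z^n$, since no wrap-around occurs. Moreover, $V$ commutes with grid translations. Therefore
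\[
\|V\psi-m^\circ(D)V\ket{c,\beta}\|\le C\sqrt n/L .
\]
The function $m^\circ-m$ vanishes for $|\xi|<\pi/\sigma$, and $|y(t)|\le C$ for $t\ge n$ by \eqref{eq:wkb} below. So \eqref{eq:bessel} gives $\|(m^\circ-m)(D)b_{c,\beta}\|^2\le Cn\sigma$. Together with \eqref{eq:grid}, this yields
\[
\|V\psi-m(D)b_{c,\beta}\|\le C\nu/\sqrt{C_2}.
\]
A grid point whose cube meets $B(c,\nu/2)$ lies in $B(c,\nu)$. For large $C_2$, Proposition \ref{prop:focus} thus gives success probability at least $\nu/C$ whenever $|\beta-\beta_0|\le\nu/C_1$. If $\beta$ is unknown, we choose $\beta_0$ at random from a $\nu/C_1$-net of $[\frac12,1]$ with $O(1/\nu)$ points.
\end{proof}

\section{Proofs}
\label{sec:proofs}

\subsection{Proofs of Results from Section \ref{sec:algorithms}}

\subsubsection{Proof of Proposition \ref{prop:kick}}
\label{pf:kick}

Let $M=16/\eta^2$, let $L$ be the least power of two with $L\ge M(R+1)$, and put $N=ML$. Prepare the uniform superposition of $s\in\{0,\dots,N-1\}$, compute $x(\theta(u),s)$, query it, and uncompute it. The state becomes
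\begin{equation}\label{eq:afterquery}
N^{-1/2}\sum_{u,s}\alpha_u\ket u\ket s\ket{f(x(\theta(u),s))} .
\end{equation}
The procedure ends with the Fourier transform $\ket s\mapsto N^{-1/2}\sum_je(js/N)\ket j$, where $-N/2<j\le N/2$, and we write $k=j/L$.

For the analysis, let $t_u$ be an integer nearest to $Mc\cdot\theta(u)$. By \eqref{eq:far}, the radius $|x(\theta(u),s)-c|$ differs from $r+(s-t_u)/M$ by less than $1/M$. Hence, with $s'=(s-t_u)\bmod N$,
\[
f(x(\theta(u),s))=\ell(r+\lfloor s'/M\rfloor),
\]
unless $M$ divides $s-t_u$ or $s-t_u\notin[0,N)$. For each $u$, the fraction of such $s$ is at most $1/M+(MR+1)/N\le2/M$. Replacing all labels in \eqref{eq:afterquery} by $\ell(r+\lfloor s'/M\rfloor)$ thus changes the state by at most $2/\sqrt M$.

After this replacement, the Fourier transform produces
\[
\sum_j\Bigl(\sum_u\alpha_ue(kt_u/M)\ket u\Bigr)\ket j\otimes\frac1N\sum_{s'=0}^{N-1}e(js'/N)\ket{\ell(r+\lfloor s'/M\rfloor)} .
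\]
The last factor does not depend on $u$, and we call it $\sqrt{p_k}\,\zeta_k$. Since the $L$ labels in it are distinct,
\[
p_k=\frac L{N^2}\Bigl|\sum_{s=0}^{M-1}e(js/N)\Bigr|^2\le\min\Bigl\{\frac1L,\frac L{4j^2}\Bigr\}.
\]
It follows that $|k|<\eta$ has probability at most $2\eta+1/L\le3\eta$, that $|k|>1/\eta$ has probability at most $\eta/2$, and that $\E k^2\le M/4$.

Finally, $|e(kt_u/M)-e(k\,c\cdot\theta(u))|\le\pi|k|/M$. Passing to the phases in \eqref{eq:kick} therefore changes the state by at most $\pi/(2\sqrt M)$. The total error is less than $4/\sqrt M=\eta$. \qed

\subsubsection{Proof of Proposition \ref{prop:straight}}
\label{pf:straight}

Put $a=Ah$, $\lambda=k_2/k_1$, and $\bar v=(n-1)a^2\int t^2w(t)^2\,dt$. On $[-a,a]^n$ we have $|v|\le\varepsilon\le\frac16$. Define $\Phi$ on this cube by $\Phi_j(v)=v_j$ for $1<j<n$ and
\begin{align*}
\Phi_1(v)&=v_1+\lambda\bigl(\sqrt{1-v_n^2}-1\bigr),\\
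\Phi_n(v)&=v_n+\lambda^{-1}\bigl(\sqrt{1-|v'|^2}-\sqrt{1-\bar v}\bigr).
\end{align*}
With $\xi_0=(k_2,0,\dots,0,k_1\sqrt{1-\bar v})$, we then have the identity
\[
k_1\theta_1(v)+k_2\theta_2(v)=\xi_0+\operatorname{diag}(k_1,\dots,k_1,k_2)\,\Phi(v).
\]

We round $\Phi$ after a slight expansion. Set $\tau=2\Lambda a\le\frac13$ and $\gamma=1+3\tau\le2$. Let $Z_j(u)=u_j$ for $1<j<n$. For $j\in\{1,n\}$, compute $\gamma\Phi_j(hu)/h$ to precision $\tau/4$, and let $Z_j(u)$ be an integer nearest to the result. Then \eqref{eq:straight1} holds with $\Gamma=\operatorname{diag}(k_1/\gamma,k_1,\dots,k_1,k_2/\gamma)$.

To prove injectivity, fix $u_2,\dots,u_{n-1}$. As a function of $(v_1,v_n)$, the map $\Phi-\mathrm{id}$ is $\tau$-Lipschitz in the maximum norm. For distinct $(u_1,u_n)$, the pairs $\gamma(\Phi_1(hu),\Phi_n(hu))/h$ therefore have distance at least $\gamma(1-\tau)\ge1+\tau$. Each is moved by at most $\frac12+\frac\tau4$, so their roundings differ.

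To invert $Z$, note that the map $t\mapsto Z(u)/\gamma-(\Phi(ht)-ht)/h$, taken in the coordinates $1$ and $n$ and followed by projection onto $[-A,A]^2$, is a $\tau$-contraction. It moves $(u_1,u_n)$ by at most $1$, so $(u_1,u_n)$ is within $3/2$ of its fixed point. After $O(\log A)$ iterations, only $O(1)$ candidates remain to be tested.

It remains to bound the displacement $\Delta(u)=A^{-1}\sum_j|Z_j(u)-u_j|$. From the definitions, with $v=hu$,
\[
\Delta(u)\le C\Bigl(\frac1A+\Lambda a+\frac\Lambda a\bigl||v'|^2-\bar v\bigr|\Bigr).
\]
In particular $\Delta(u)\le Cn$, which gives the stated range of $Z$. Now let $u$ have the distribution $W^2$. Its coordinates are independent, so $|v'|^2$ has variance at most $na^4$. Its mean is a Riemann sum for $\bar v$ with error $O(na^2/A)=O(a^2)$. Hence
\[
\E\Delta^2\le C(A^{-2}+\Lambda^2na^2)\le C\Lambda^2\varepsilon^2 .
\]
Let $W_0(u)=A^{-n/2}\prod_{1<j<n}w(u_j/A)$, so that $\sum_{I_A}W_0^2=4$. Since $w$ is $\frac\pi2$-Lipschitz, $|W(Z(u))-W(u)|\le\frac\pi2\Delta(u)W_0(u)$. By the Cauchy--Schwarz inequality,
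\[
1-\sum_uW(u)W(Z(u))\le\frac\pi2\sum_uW(u)\Delta(u)W_0(u)\le\pi(\E\Delta^2)^{1/2},
\]
which proves \eqref{eq:straight2}. \qed

\subsection{Proofs of Results from Section \ref{sec:lower}}

\subsubsection{Proof of Lemma \ref{lem:local}}
\label{pf:local}

We may assume that $x=0$ and, by density, that $F$ is smooth and compactly supported. Part (i) is Hardy's inequality, whose constant is $2/(n-2)\le6/n$.

Regard $G(\rho)=\rho^{(n-1)/2}F(\rho\,\cdot)$ as a function with values in $L^2(\mathbb{S}^{n-1};\cH)$. Integration by parts gives
\begin{equation}\label{eq:radial}
\|\partial_\rho F\|^2=\int_0^\infty\|G'(\rho)\|^2\,d\rho+\frac{(n-1)(n-3)}4\int_0^\infty\frac{\|G(\rho)\|^2}{\rho^2}\,d\rho .
\end{equation}
Since $n\ge3$, the function $P(\rho)=\|G(\rho)\|^2$ satisfies $P(0)=0$ and $\int|P'|\le2\|F\|\|\nabla F\|$. This proves (ii). Part (iii) follows from $\sum_{j\ge0}\max_{[j,j+1]}P\le\int P+\int|P'|$.

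For (iv), let $H$ be a unit vector of $L^2(\R^n;\cH)$ supported in $B(0,\mu)$. Then $\|\nabla\hat H\|\le\mu$, and (ii) gives
\begin{equation}\label{eq:trace}
\int_{|\xi|=\rho}\|\hat H(\xi)\|^2\,dS(\xi)\le2\mu\qquad\text{for all }\rho>0 .
\end{equation}
Hence $\int\|\hat H\|^2(\lambda^2+(|\xi|-k)^2)^{-1}d\xi\le2\pi\mu/\lambda$. By the Cauchy--Schwarz inequality,
\[
|\langle F,H\rangle|^2\le\frac{2\pi\mu}\lambda\bigl(\lambda^2\|F\|^2+\|(|D|-k)F\|^2\bigr),
\]
and we take the supremum over $H$. \qed

\subsubsection{Proof of Proposition \ref{prop:mult}}
\label{pf:mult}

We claim that
\begin{equation}\label{eq:offdiag}
\|E_jUE_i\|\le10\cdot2^{-|i-j|/3}.
\end{equation}
The proposition follows from this, since $\sum_{l\in\Z}2^{l/4-|l|/3}<\infty$.

The operator $U$ is a direct sum over the query points, so we may fix $x\in X$. Then $U$ is multiplication by $O(|c-x|)$, where $O(\rho)$ is unitary and constant on each interval $[l,l+1)$, $l\in\Z$. The adjoint has the same form, and the case $i=j$ is trivial. We may thus assume $j>i$.

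Put $\varepsilon=2^{-(i+2j)/3}$, and let $U_\varepsilon$ be defined in the same way from $O_\varepsilon(\rho)=\varepsilon^{-1}\int_\rho^{\rho+\varepsilon}O$. This function has norm at most $1$, is $(2/\varepsilon)$-Lipschitz, and equals $O(\rho)$ unless the fractional part of $\rho$ exceeds $1-\varepsilon$. Let $F=E_iF$ be a unit vector, so that $\|\nabla F\|\le2^i$. By Lemma \ref{lem:local}(iii),
\[
\|(U-U_\varepsilon)F\|^2\le4\varepsilon(1+2^{i+1})\le12\cdot2^{-2(j-i)/3}.
\]
On the other hand,
\[
\|E_jU_\varepsilon F\|\le2^{1-j}\|\nabla(U_\varepsilon F)\|\le2^{1-j}(2^i+2/\varepsilon)\le6\cdot2^{-(j-i)/3}.
\]
Adding these estimates gives \eqref{eq:offdiag}. \qed

\subsubsection{Proof of Proposition \ref{prop:spherical}}
\label{pf:spherical}

Normalize $\sum_x\|\psi_x\|^2=1$, and put $\lambda=n/R\le1$. We first treat the functions $F_{x,k}(c)=\chi(c)e^{ik|x-c|}$, $k\in\R$, and claim that
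\begin{equation}\label{eq:shell}
\|(|D|-|k|)F_{x,k}\|\le C\lambda .
\end{equation}
If $|k|\le\lambda$, the left-hand side is at most $\|\nabla\chi\|+2|k|\le C\lambda$. Otherwise, write $\rho=|x-c|$ and compute
\[
(\Delta+k^2)F_{x,k}=e^{ik\rho}\Bigl(\Delta\chi+2ik\,\partial_\rho\chi+ik\frac{n-1}\rho\chi\Bigr).
\]
By \eqref{eq:prior} and Lemma \ref{lem:local}(i), this has norm at most $C(\lambda^2+|k|\lambda)$. Since $\bigl||\xi|-|k|\bigr|\le\bigl||\xi|^2-k^2\bigr|/|k|$, we obtain \eqref{eq:shell}.

Let $\Psi_k=\sum_xF_{x,k}\psi_x$. Apply Lemma \ref{lem:local}(iv) to each $\Pi_z\Psi_k$ and sum over $z$. By the orthogonality of the $\psi_x$ and \eqref{eq:shell},
\begin{equation}\label{eq:onewave}
\cS(\Psi_k)^2\le C\mu\lambda=C\varrho .
\end{equation}

Next, expanding the periodic function $e^{it(\lfloor\rho\rfloor-\rho)}$ gives
\[
e^{it\lfloor\rho\rfloor}=\sum_{l\in\Z}\gamma_l\,e^{i(t+2\pi l)\rho},\qquad|\gamma_0|\le1,\quad|\gamma_l|\le1/|l|\quad(l\ne0).
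\]
Truncate the series at $|l|\le\lceil1/\varrho\rceil$. The modulus of the remainder has period one and mean square at most $2\varrho$. By Lemma \ref{lem:local}(iii) with $F=\chi$, the remainder contributes a vector of norm $O(\sqrt\varrho)$ to $\Psi$. Using \eqref{eq:onewave} for the other terms, we conclude that
\[
\cS(\Psi)\le C\sqrt\varrho\Bigl(1+\sum_{|l|\le\lceil1/\varrho\rceil}|\gamma_l|\Bigr)\le C\sqrt\varrho\,\log(1/\varrho).
\]
This is the claimed bound. \qed

\subsection{Proofs of Results from Section \ref{sec:ball}}

\subsubsection{Proof of Proposition \ref{prop:focus}}
\label{pf:focus}

We start with a uniform approximation of the Bessel function. Let $p(t)=\omega'(t)=\sqrt{1-\kappa^2/t^2}$, so that Bessel's equation reads $y''+p^2y=0$. For $t\ge n$, the function $\zeta=(y'+ipy)e^{-i\omega}$ satisfies $\zeta'=ip'ye^{-i\omega}$, and hence $|\zeta'|\le(p'/p)|\zeta|$. Moreover, $\int_t^\infty p'/p=O(n^2/t^2)$. By Gronwall's inequality, $\zeta(t)=\zeta_\infty(1+O(n^2/t^2))$ for some $\zeta_\infty$. The classical asymptotics of $J_{n/2}$ and its derivative \cite[Ch.~VII]{Wat44} give $|\zeta_\infty|=\sqrt{2/\pi}$. Since $py=\operatorname{Im}(\zeta e^{i\omega})$,
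\begin{equation}\label{eq:wkb}
y(t)=\operatorname{Im}\bigl(\zeta_\infty e^{i\omega(t)}\bigr)+O(n^2/t^2),\qquad t\ge n .
\end{equation}

Until the last step, our constants do not depend on $C_1$. We may assume $c=0$. By \eqref{eq:bessel} and \eqref{eq:wkb}, the function $F=m(D)b_{0,\beta}$ satisfies $\|F\|\le C\sqrt{n/K}$. We test it against the unit vector $G$ given by
\[
\hat G(\xi)=\frac{g(|\xi|)}{\sqrt{S(|\xi|)}},\qquad g(\rho)=\sqrt{2/K}\,s(\rho)\,e^{i(\omega(\beta\rho)-\omega(\beta_0\rho))}.
\]
By \eqref{eq:wkb},
\[
\langle F,G\rangle=\sqrt{\frac{2n}{\beta K}}\int_K^{2K}\frac{s(\rho)^2}\rho\Bigl(\frac{\zeta_\infty-\bar\zeta_\infty e^{-2i\omega(\beta\rho)}}{2i}+O(C_1^{-2})\Bigr)d\rho .
\]
We have $\frac14\le\int s^2/\rho\le\frac12$. The phase $2\omega(\beta\rho)$ has a monotone derivative which is at least $\frac12$, so integration by parts bounds the oscillating term by $O(1/K)$. For large $C_1$, we obtain $|\langle F,G\rangle|\ge C^{-1}\sqrt{n/K}$.

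The derivative of $\omega(\beta\rho)$ in $\rho$ is $(\beta^2-\kappa^2/\rho^2)^{1/2}$, which is $2$-Lipschitz in $\beta$. Applying \eqref{eq:radial} to the radial function $\hat G$ thus gives
\[
\bigl\||x|G\bigr\|^2=\|\nabla\hat G\|^2\le C\Bigl(\frac{n^2}{K^2}+|\beta-\beta_0|^2\Bigr)\le\frac{C\nu^2}{C_1^2}.
\]
So the part of $G$ outside $B(0,\nu/2)$ has norm at most $C/C_1$, and
\[
\|\one_{B(0,\nu/2)}F\|\ge|\langle F,G\rangle|-\frac C{C_1}\|F\|\ge\Bigl(\frac1C-\frac C{C_1}\Bigr)\sqrt{\frac\nu{C_1}} .
\]
Fixing $C_1$ large enough proves the proposition. \qed

\subsubsection{Proof of Proposition \ref{prop:nogo}}
\label{pf:nogo}

As is usual in quantum hypothesis testing \cite{YKL75}, we dominate the contributions of all outcomes by one positive operator. All states are supported in $\Omega=B(0,R+1)$. For $G\in L^2(\Omega)$, put $G_\rho(c)=\int_{|\xi|=\rho}\hat G(\xi)e^{ic\cdot\xi}\,dS(\xi)$. By \eqref{eq:bessel},
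\[
\langle G,b_{c,\beta}\rangle=\sqrt{\frac n\beta}\int_0^\infty y(\beta\rho)\frac{G_\rho(c)}{\rho\sqrt{S(\rho)}}\,d\rho .
\]
The Hankel transform, whose kernel is $y(\beta\rho)$, is unitary on $L^2(0,\infty)$. Therefore
\[
2\int_{1/2}^1|\langle G,b_{c,\beta}\rangle|^2\,d\beta\le4n\int_0^\infty\frac{|G_\rho(c)|^2}{\rho^2S(\rho)}\,d\rho .
\]
Furthermore, for every $z\in\R^n$,
\[
\int_{B(z,\nu)}|G_\rho(c)|^2\,dc\le(2\pi)^n\tau(\rho)\int_{|\xi|=\rho}|\hat G|^2\,dS,
\]
where $\tau(\rho)=\min\{2\nu,(2\pi)^{-n}|B(0,\nu)|S(\rho)\}$. The first bound in the minimum is dual to \eqref{eq:trace}, and the second is the Cauchy--Schwarz inequality. With $Y(\xi)=4n\,\tau(|\xi|)/(|\xi|^2S(|\xi|))$, we obtain
\begin{equation}\label{eq:dominate}
2\int_{B(z,\nu)}\int_{1/2}^1|\langle G,b_{c,\beta}\rangle|^2\,d\beta\,dc\le(2\pi)^n\int Y|\hat G|^2\,d\xi .
\end{equation}

A measurement on $L^2(\Omega)$ can be refined to a Parseval frame $(G_i)$ with outputs $z_i$. Such a frame satisfies $\sum_i|\hat G_i(\xi)|^2=(2\pi)^{-n}|\Omega|$ for all $\xi$. Summing \eqref{eq:dominate} over $i$, we see that the success probability is at most
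\[
\frac{|\Omega|}{|B(0,R)|}\int Y\,d\xi\le4en\int_0^\infty\frac{\tau(\rho)}{\rho^2}\,d\rho,
\]
where we used $R\ge n$. The unit ball has volume at most $(2\pi e/n)^{n/2}$. With $K_0=n/(e\nu)$, this gives $\tau(\rho)\le e\nu\min\{1,(\rho/K_0)^{n-1}\}$. Since $n\ge3$, the last integral is at most $2e\nu/K_0=2e^2\nu^2/n$, and the proposition follows. \qed

\end{document}
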